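# A converse to the tensor product theorem for noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the noncommutative $L^p$-spaces of a type III$_1$ factor $M$ with separable predual are determined by the algebraic form of Hölder's inequality. Suppose that $X$ and $Y$ are flat $M$-$M$-bimodules, with no topology assumed, and that the algebraic tensor products $X\otimes_M Y$ and $Y\otimes_M X$ are isomorphic to the predual of $M$. Then $X$ and $Y$ are $L^p(M)$ and $L^{p'}(M)$, twisted by an automorphism, for a unique $p\in[1,\infty]$. This classifies the one-parameter families of bimodules sought in two-dimensional functorial field theory. We also characterize $L^p(M)$ isometrically among Banach bimodules by a condition on submodules. Along the way we show that $L^p(M)$ is algebraically simple and that the predual has no singular traces.

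## 1 Introduction.

1.1 Following Pavlov [12], we write $L_a$ for $L^{1/a}$. Thus $L_0(M)=M$, the predual is $L_1(M)$, and $L_2(M)$ is the quasi-Banach space usually called $L^{1/2}(M)$.

1.2 Pavlov proved that multiplication identifies the uncompleted tensor product $L_a(M)\otimes_M L_b(M)$ with $L_{a+b}(M)$. His motivation was the approach of Segal and of Stolz and Teichner to two-dimensional field theory [12, 1.10]. There one attaches a von Neumann algebra $M$ to a point and a bimodule $I_s$ to an angle $2\pi s$. Gluing angles requires $I_s\otimes_M I_t\cong I_{s+t}$, and closing a full angle to a disk requires a trace on $I_1$. The choice $I_s=L_s(M)$ meets both requirements, and it is natural to ask whether there are others. More broadly, one would like to know which function spaces a type III algebra has.

1.3 We answer these questions for factors of type III$_1$. Throughout the paper, $M$ and $N$ are type III$_1$ factors with separable preduals. If $\alpha\colon N\to M$ is a $*$-isomorphism, the subscript $\alpha$ indicates that $N$ acts on the corresponding side through $\alpha$.

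1.4 **Theorem.** Let $X$ be an algebraic $M$-$N$-bimodule and $Y$ an algebraic $N$-$M$-bimodule, both flat as right modules. Suppose that there are isomorphisms of algebraic bimodules
$$X\otimes_N Y\cong L_1(M),\qquad Y\otimes_M X\cong L_1(N).$$
Then there are $a\in[0,1]$ and a $*$-isomorphism $\alpha\colon N\to M$ such that
$$X\cong L_a(M)_\alpha,\qquad Y\cong {}_\alpha L_{1-a}(M).$$
The number $a$ is unique, and $\alpha$ is unique up to an inner automorphism. Without flatness, the conclusion holds for the quotients of $X$ and $Y$ by the submodules $X_0=\{x\mid x\otimes Y=0\}$ and $Y_0=\{y\mid y\otimes X=0\}$.

1.5 By [12], these pairs do satisfy the hypotheses. The theorem assumes no norm, topology, involution, or order on $X$ and $Y$. The exponent, the $L^p$-norm, and the isomorphism between the two factors all come out of the tensor products. The spaces $L_a$ with complex $a$ are included, since an imaginary part amounts to a twist by a modular automorphism.

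1.6 **Corollary.** Let $(I_s)_{s>0}$ be algebraic $M$-$M$-bimodules, flat as right modules, such that $I_s\otimes_M I_t\cong I_{s+t}$ and $I_1\cong L_1(M)$. Then $I_s\cong L_s(M)_{\chi(s)}$ for a unique group homomorphism $\chi\colon\mathbf R/\mathbf Z\to\operatorname{Out}(M)$. Every such homomorphism occurs.

1.7 **Theorem.** Let $X$ be a nonzero Banach $M$-$N$-bimodule with contractive actions. Suppose that for every $x\in X$:

- the maps $m\mapsto mx$ and $n\mapsto xn$ are continuous from the ultraweak topology to the weak topology;
- the closure of $Mx$ is $Xe$ for some projection $e\in N$.

Then $X$ is isometrically isomorphic to $L_a(M)_\alpha$ for some $a\in(0,1]$ and some $*$-isomorphism $\alpha\colon N\to M$.

1.8 Over a semifinite factor, the Orlicz and Lorentz spaces with order continuous norm satisfy both conditions. Thus a type III$_1$ factor has no analogs of these spaces that retain the bimodule structure and the usual behavior of supports.

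1.9 Both theorems follow from the rigidity theorem 6.1. In Section 4 we prove that $L_a(M)$ is algebraically simple. In Section 5 we use this to construct norms on $X$ and $Y$ and to find the exponent. In Section 6 we show that a norming pair of vectors intertwines two modular groups, and we extract $\alpha$ from this intertwiner.

## 2 Notation and terminology.

2.1 Bimodules are complex vector spaces with commuting unital actions, and all tensor products are algebraic. All nonzero projections of $M$ are equivalent to $1$. In particular, $M$ contains sequences of isometries with orthogonal ranges. The left and right supports of $v$ are denoted by $l(v)$ and $r(v)$.

2.2 We use the standard properties of Haagerup's spaces $L_a(M)$ for real $a\ge0$; see [6, 16]. They consist of measurable operators affiliated with the core of $M$. They have polar decompositions and satisfy Hölder's inequality. We have $vw=0$ if and only if $r(v)l(w)=0$. The trace $\operatorname{tr}$ on $L_1(M)$ identifies $L_1(M)$ with the predual, and it identifies $L_{1-a}(M)$ with the dual of $L_a(M)$ for $0<a\le1$. A *state* is a positive element of $L_1(M)$ of trace $1$.

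2.3 We need three facts from [12, Section 7].

- Multiplication is a bimodule isomorphism $L_a(M)\otimes_M L_b(M)\to L_{a+b}(M)$.
- Every left module map $L_a(M)\to L_b(M)$ is bounded. For $a=b$ it is right multiplication by an element of $M$.
- (Douglas lemma.) If $v,w\in L_a(M)$ and $w^*w\le C^2v^*v$, then $w=mv$ for some $m\in M$ with $\|m\|\le C$.

2.4 Connes and Størmer [3] proved that the unitary orbit of any state of $M$ is norm dense in the set of states. The map $\varphi\mapsto\varphi^a$ is continuous [13, Lemma 3.2]. Polar decomposition therefore gives the following statement: *if $a>0$ and $v\in L_a(M)$, then the elements $mvm'$, where $m,m'\in M$ are contractions, are dense in the ball of radius $\|v\|$.*

2.5 We also use Bohnenblust's lemma [1]. Suppose that $F\colon[0,\infty)^2\to[0,\infty)$ is positively homogeneous, nondecreasing, and symmetric, that $F(0,1)=1$, and that $F(F(r,s),t)=F(r,F(s,t))$. Then $F$ is the $\ell^p$-(quasi)norm for some $p\in(0,\infty]$.

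2.6 Let $\varphi$ be a faithful state. The formula $\sigma_{it}(v)=\varphi^{it}v\varphi^{-it}$ defines groups of isometries on $M$ and $L_1(M)$. For a smooth compactly supported function $f(s)=\int\check f(t)e^{ist}\,dt$, put $\sigma[f]v=\int\check f(t)\sigma_{it}(v)\,dt$.

The elements of $M$ with compact Arveson spectrum [15, §XI.1] form an ultraweakly dense unital $*$-subalgebra $M_c$. On $M_c$ the group extends to an entire group of automorphisms $\sigma_z$, with $\sigma_z(m)^*=\sigma_{-\bar z}(m^*)$. For $a\ge0$, $m\in M_c$, and $v\in L_1(M)$ we have
$$\varphi^a m=\sigma_a(m)\varphi^a,\qquad \varphi^a(\sigma[f]v)=(\sigma[e^{as}f]v)\varphi^a .$$
The second formula follows from the first because $M\varphi$ is dense in $L_1(M)$. If the spectrum of $m$ lies in $[-\delta,\delta]$, then Bernstein's inequality gives $\|\sigma_z(m)-m\|\le(e^{\delta|z|}-1)\|m\|$.

## 3 History of the problem.

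3.1 Bohnenblust [1] characterized commutative $L^p$-spaces by an axiom on the norms of sums of disjoint elements. Some such axiom is needed there. Indeed, Lozanovskii [11] showed that every integrable function is the product of an element of a given Banach function space and an element of its Köthe dual. The semifinite case is similar. For $B(\ell^2)$, the compact operators and the trace class already satisfy the hypotheses of Theorem 1.4 without satisfying its conclusion.

3.2 Haagerup's axioms for the standard form [5] characterize $L_{1/2}(M)$, starting from a Hilbert space with a self-dual cone. The work closest to Theorem 1.7 is that of Junge and Sherman [8]. They classified modules and bimodules carrying an inner product with values in $L_{2a}(M)$, so the exponent and the spaces $L_a$ are part of their axioms. Labuschagne [10] constructed Orlicz spaces for type III algebras relative to a fixed weight. Cabello Sánchez, Castillo, Goldstein, and Suárez [2] studied extensions of $L^p$-spaces in the category of modules. We know of no earlier classification that does not presuppose the $L^p$ structure.

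3.3 Some of our devices are borrowed. The successive approximation in 4.4 imitates the proof of Kadison's transitivity theorem, and the manipulations with orthogonal isometries are standard. The matrices in 6.10 are a discrete version of the dominant weight of Connes and Takesaki [4]. Related amplifications were used by Haagerup and Musat [7] and by Regev and Vidick [14] for the operator space Grothendieck inequality.

## 4 Simplicity and traces.

4.1 **Splitting lemma.** If $a>0$ and $v\in L_a(M)$ is positive and nonzero, then there are $c,d\in M$ such that $cvd^*=0$, $cvc^*\ne0$, and $dvd^*\ne0$.

4.2 *Proof.* After compressing by the support of $v$ and rescaling, we may assume that $v=\varphi^a$ for a faithful state $\varphi$. Since $\varphi$ is not a trace, some nonzero $m\in M_c$ has spectrum in $[s,\infty)$ with $s>0$.

Let $P_t$ be the spectral projection of $\varphi$ for $(t,\infty)$. It belongs to the core and has trace $1/t$. The condition on the spectrum gives $mP_1=P_{e^s}mP_1$. If $m$ were injective, then $P_1$ would be equivalent to a subprojection of $P_{e^s}$, which has smaller trace. Hence $d=1-r(m)$ is nonzero.

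Put $c=\sigma_a(m)$. Then $c\varphi^a d=\varphi^a md=0$. The other two conditions hold because $\varphi$ is faithful. ∎

4.3 **Simplicity theorem.** Let $a\ge0$ and let $v\in L_a(M)$ be nonzero. There is a constant $C$ such that every $w\in L_a(M)$ can be written as $w=mvm'$ with $m,m'\in M$ of norm at most $C\|w\|^{1/2}$. In particular, $L_a(M)$ is a simple algebraic bimodule.

4.4 *Proof.* By polar decomposition we may assume that $v\ge0$, and by scaling that $\|w\|=1$. If $a=0$, then $v$ is invertible on a nonzero spectral projection, which is equivalent to $1$, and the claim follows.

Let $a>0$. Apply the splitting lemma to $v$ to obtain $c_1,d_1$, then to $d_1vd_1^*$ to obtain $c_2,d_2$, and so on. Let $m_k$ be $c_kd_{k-1}\cdots d_1$ divided by its norm. Then $m_kvm_l^*=0$ for $k\ne l$, and $v_k=m_kvm_k^*$ is nonzero.

Put $w_0=w$. Using 2.4, choose inductively $p_k,q_k\in M$ of norm at most $(\|w_{k-1}\|/\|v_k\|)^{1/2}$ such that
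$$w_k:=w_{k-1}-p_kv_kq_k\quad\text{satisfies}\quad\|w_k\|\le4^{-k}\|v_{k+1}\|.$$
The norms of $p_k$ and $q_k$ are at most $\|v_1\|^{-1/2}$ for $k=1$, and at most $2^{1-k}$ for $k\ge2$. Thus $m=\sum p_km_k$ and $m'=\sum m_k^*q_k$ converge in norm, with bounds that depend only on $v$. All cross terms in $mvm'$ vanish, so $mvm'=\sum p_kv_kq_k=w$. ∎

4.5 **Trace theorem.** Let $\theta$ be a linear functional on $L_1(M)$, not assumed continuous, such that $\theta(mw)=\theta(wm)$ for all $m\in M$ and $w\in L_1(M)$. Then $\theta$ is a multiple of $\operatorname{tr}$.

4.6 *Proof.* It suffices to show that $\theta(w)=0$ when $w$ is selfadjoint and has trace zero. The positive and negative parts of $w$ have equal norms. By 2.4 there is a unitary $u$ for which $w-(uw_-u^*-w_-)$ is as small as we like. This remainder is again selfadjoint with trace zero. By iteration,
$$w=\sum_{k\ge1}z_k,\qquad z_k=u_kv_ku_k^*-v_k,$$
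where the $u_k$ are unitary and $\|v_k\|=O(2^{-k})$.

Choose isometries $S_k\in M$ with orthogonal ranges, and write $\operatorname{diag}(w_1,w_2,\dots)$ for $\sum S_kw_kS_k^*$. We have $\theta(UvU^*)=\theta(v)$ whenever $U^*Uv=v$. Taking $U=\sum S_ku_kS_k^*$ gives $\theta(\operatorname{diag}(z_1,z_2,\dots))=0$.

The tails $r_k=\sum_{j\ge k}z_j$ are summable in norm. Taking $U=\sum S_{k+1}S_k^*$ gives
$$\theta(\operatorname{diag}(r_2,r_3,\dots))=\theta(\operatorname{diag}(0,r_2,r_3,\dots)).$$
Since $z_k=r_k-r_{k+1}$, we conclude that $0=\theta(\operatorname{diag}(r_1,0,0,\dots))=\theta(w)$. ∎

4.7 **Remark.** The analogous statement is false for the trace class; see Kalton [9].

## 5 Hölder pairs and their norms.

5.1 **Definition.** A *dual pair* consists of a nonzero $M$-$N$-bimodule $X$, an $N$-$M$-bimodule $Y$, and a nondegenerate bilinear form satisfying $\langle mxn,y\rangle=\langle x,nym\rangle$, such that the functionals $m\mapsto\langle mx,y\rangle$ and $n\mapsto\langle xn,y\rangle$ are normal. We denote these functionals by $xy\in L_1(M)$ and $yx\in L_1(N)$, respectively.

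These products define bimodule maps $X\otimes_NY\to L_1(M)$ and $Y\otimes_MX\to L_1(N)$. Both maps are surjective by 4.3. We call $(X,Y)$ a *Hölder pair* if the first map is injective.

5.2 Choose isometries $S_1,\dots,S_k\in M$ and $T_1,\dots,T_k\in N$ whose range projections sum to $1$. The map $(x_{ij})\mapsto\sum S_ix_{ij}T_j^*$ identifies $k\times k$ matrices over $X$ with elements of $X$. The same can be done for $Y$, $M$, and $N$, and all products then become matrix products. We may therefore apply any statement about dual pairs to matrices, including rows and columns.

We write $x_1\oplus\dots\oplus x_k$ for a diagonal matrix. Another choice of isometries multiplies it by unitaries on both sides. Note also that every tensor is elementary, because $\sum x_i\otimes y_i=(\sum x_iT_i^*)\otimes(\sum T_iy_i)$.

5.3 **Support lemma.** The following conditions on a dual pair are equivalent.

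- (i) It is a Hölder pair.
- (ii) If $xy=0$, then $(y'x)(yx')=0$ in $L_2(N)$ for all $x'\in X$ and $y'\in Y$.
- (iii) If $xy=0$, then $xe=x$ and $ey=0$ for some projection $e\in N$.

If they hold, then $(Y,X)$ is also a Hölder pair.

5.4 *Proof.* The expression $(y'x)(yx')$ is $N$-balanced in $x$ and $y$. Under (i) it therefore defines a linear map
$$\Theta_{y',x'}\colon L_1(M)\to L_2(N),\qquad xy\mapsto(y'x)(yx').$$
This gives (ii).

Assume (ii), let $xy=0$, and put $e=\bigvee_{y'}r(y'x)$. Nondegeneracy gives $xe=x$. By (ii), $e$ is orthogonal to every $l(yx')$, so nondegeneracy also gives $ey=0$. Thus (iii) holds. Finally, (iii) implies (i) because $x\otimes y=xe\otimes y=x\otimes ey=0$.

For the last claim, use 2.3 to identify $X\otimes_NY\otimes_MX\otimes_NY$ with $L_2(M)$. For each $x'$ and $y'$ we obtain a linear map
$$L_2(M)\to L_3(N),\qquad (x_1y_1)(x_2y_2)\mapsto(y'x_1)(y_1x_2)(y_2x').$$
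The common kernel of these maps is a subbimodule. Polar decomposition provides $x$ and $y$ with $yx$ positive and nonzero, and then one of the maps sends $(xy)^2$ to $(yx)^3\ne0$. By 4.3 the common kernel is zero.

If $yx=0$, then $(x_1y)(xy_2)$ belongs to this kernel for all $x_1$ and $y_2$. Hence it vanishes, which is (ii) for $(Y,X)$. ∎

5.5 **Norm theorem.** For every Hölder pair there are norms on $X$ and $Y$ such that
$$\sup\{|\langle mxn,y\rangle| : \|m\|\le1,\ \|n\|\le1\}=\|x\|\,\|y\|. \tag{1}$$
The actions are contractive, each norm is the supremum of the pairing over the other unit ball, and
$$\|(y'x)(yx')\|\le\|xy\|\,\|x'\|\,\|y'\|. \tag{2}$$

5.6 *Proof.* Denote the supremum in (1) by $[x,y]$. It is finite by the uniform boundedness principle. It equals both $\sup_n\|xny\|$ and $\sup_m\|ymx\|$, taken over contractions. It does not increase when $x$ or $y$ is multiplied by a contraction.

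Fix $x',y'$ and put $\Theta=\Theta_{y',x'}$. For all $x,y$ and all $m,m'\in M$,
$$\|\Theta(m\,xy\,m')\|=\|(y'mx)(ym'x')\|\le\|m\|\,\|m'\|\,[x,y']\,[x',y].$$
Choosing $xy\ne0$ and using 4.3, we see that $\Theta$ is bounded. By 2.4, the same estimate then gives $\|\Theta(w)\|\,\|xy\|\le\|w\|\,[x,y']\,[x',y]$ for every $w\in L_1(M)$. Replace $x$ by $xn$ and take the supremum over contractions $n$ to obtain
$$\|\Theta(w)\|\,[x,y]\le\|w\|\,[x,y']\,[x',y]. \tag{3}$$

Let $y'x'=u|y'x'|$ be the polar decomposition and take $w=x'u^*y'$. Then $\|w\|\le[x',y']$, and $\Theta(w)=u|y'x'|^2$ has norm $\|y'x'\|^2$. Hence
$$\|y'x'\|^2\,[x,y]\le[x',y']\,[x,y']\,[x',y].$$
Replacing $x'$ by $mx'$ and taking the supremum over contractions $m$ gives $[x',y'][x,y]\le[x,y'][x',y]$. Exchanging $y$ and $y'$ shows that equality holds.

Now choose $x_0,y_0$ with $[x_0,y_0]=1$, and put $\|x\|=[x,y_0]$ and $\|y\|=[x_0,y]$. The equality just proved gives (1), and these seminorms are norms by nondegeneracy. The statements about actions and duality follow from (1). Inequality (2) follows from (3). ∎

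5.7 **Exponent lemma.** For every Hölder pair there is $a\in[0,1]$ such that $\|x_1\oplus\dots\oplus x_k\|$ is the $\ell^{1/a}$-norm of $(\|x_j\|)$, and $\|y_1\oplus\dots\oplus y_k\|$ is the $\ell^{1/(1-a)}$-norm of $(\|y_j\|)$.

5.8 *Proof.* Passing to the diagonal part of a $2\times2$ matrix is contractive, since it is the average of the identity and conjugation by $1\oplus(-1)$. We may also multiply the two diagonal entries by independent contractions. Therefore (1) gives
$$\|x_1\oplus x_2\|=\sup\{\|x_1\|\,\|y_1\|+\|x_2\|\,\|y_2\| : \|y_1\oplus y_2\|\le1\}.$$
Thus $\|x_1\oplus x_2\|=F(\|x_1\|,\|x_2\|)$ for some function $F$. By 5.2, $F$ satisfies the hypotheses of Bohnenblust's lemma, and the triangle inequality forces $p\ge1$. The same formula with $X$ and $Y$ exchanged shows that the function associated with $Y$ is the dual norm. Induction on $k$ completes the proof. ∎

5.9 **Duality lemma.** Suppose that a Hölder pair $(X,Y)$ has exponent $a>0$, and let $X^*$ be the dual of the normed space $X$. Then $(X,X^*)$ is a Hölder pair, and its norms are the given norm and the dual norm.

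5.10 *Proof.* We first show that $\|e_kx\|\to0$ whenever projections $e_k\in M$ decrease to zero. Let $\|x\|=1$ and $0<\epsilon<1$. Choose $y\in Y$ with $\|y\|=1$ and $\langle x,y\rangle>1-\epsilon$.

We have $e_kxy\to0$ in $L_1(M)$. Applying 4.3 to a fixed nonzero product, we can write $e_kxy=x_ky_k$ with $\|x_k\|\to0$ and $\|y_k\|\to0$. The row $(e_kx,\ x_k)$ and the column $(y,\ -y_k)^{\mathsf T}$ have product zero. Let $g_k\in N$ be the upper left entry of the projection supplied by 5.3(iii). Then $0\le g_k\le1$ and
$$\|e_kx(1-g_k)\|\le\|x_k\|,\qquad\|g_ky\|\le\|y_k\|.$$
Hence the spectral projection $f_k$ of $g_k$ for $[1/2,1]$ satisfies $\|e_kx(1-f_k)\|\to0$ and $\|f_ky\|\to0$.

The matrix
$$(1-e_k)x(1-f_k)\ \oplus\ e_kxf_k$$
is the diagonal part of $(1-e_k,\ e_k)^{\mathsf T}\,x\,(1-f_k,\ f_k)$, so it has norm at most $1$. The pairing of its first entry with $y$ tends to $\langle x,y\rangle$. Its second entry differs from $e_kx$ by an element that tends to zero. By 5.7,
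$$\limsup_k\|e_kx\|^{1/a}\le1-(1-\epsilon)^{1/a}.$$
Since $\epsilon$ is arbitrary, the claim follows. As $(Y,X)$ is also a Hölder pair, the same argument with left and right exchanged gives $\|xf_k\|\to0$ whenever projections $f_k\in N$ decrease to zero.

It follows that for $y\in X^*$ the functionals $m\mapsto y(mx)$ and $n\mapsto y(xn)$ are countably additive on projections. They are therefore normal, and $(X,X^*)$ is a dual pair.

It remains to check 5.3(ii). Let $x,x'\in X$ and $y,y'\in X^*$, with $xy=0$. The unit ball of $Y$ is weak-$*$ dense in that of $X^*$. Products with a fixed element of $X$ are continuous from the weak-$*$ topology to the weak topology. By Mazur's theorem there are bounded sequences $y_k,y_k'\in Y$ such that, in norm,
$$xy_k\to0,\qquad y_kx'\to yx',\qquad y_k'x\to y'x.$$
Inequality (2) now gives $(y'x)(yx')=0$. Using the same $x_0$ and $y_0$ as in 5.6 leaves the norm on $X$ unchanged, so the norm on $X^*$ is the dual norm. ∎

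## 6 The rigidity theorem.

6.1 **Rigidity theorem.** For every Hölder pair there are $a\in[0,1]$, a $*$-isomorphism $\alpha\colon N\to M$, and isometric bimodule isomorphisms $X\cong L_a(M)_\alpha$ and $Y\cong{}_\alpha L_{1-a}(M)$. They carry the bilinear form to the trace pairing.

6.2 Exchanging $X$ and $Y$ if necessary, we assume that the exponent $a$ is positive. We work in the Hölder pair $(X,X^*)$. By the Hahn–Banach theorem there are $x$ and $y$ with
$$\|x\|=\|y\|=\langle x,y\rangle=1.$$
The elements $\varphi=xy$ and $\psi=yx$ have norm at most $1$ and trace $1$, so they are states.

We can make both states faithful. First replace $(x,y)$ by $(S^*x,yS)$, where $S\in M$ is an isometry whose range projection is the support of $\varphi$. This makes $\varphi$ faithful.

Next pass to $(xT,T^*y)$, where $T\in N$ is an isometry whose range projection $e$ is the support of the new $\psi$. This makes $\psi$ faithful and replaces $xy$ by $xey$. The element $x(2e-1)y$ has norm at most $1$ and trace $1$, so it is positive. Hence $2xey\ge xy$, and $\varphi$ remains faithful.

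We write $\sigma$ for the modular groups of both $\varphi$ and $\psi$. Our object of study is the contraction
$$W\colon M\to L_1(N),\qquad W(m)=ymx,$$
which is continuous from the ultraweak topology to the weak topology. In the model $x=\varphi^a$, $y=\varphi^{1-a}$, it is given by $W(m)=\varphi^{1-a}m\varphi^a$.

6.3 **Covariance lemma.** For $m,m'\in M_c$ and real $t$ we have
$$W(mm')\psi=W(m)\,W(\sigma_{-1}m'),\qquad W(\sigma_{it}m)=\sigma_{it}W(m). \tag{4}$$
Consequently $\psi^bW(m)=W(\sigma_bm)\psi^b$ for all $b\ge0$.

6.4 *Proof.* The identity $m'\varphi=\varphi\,\sigma_{-1}(m')$ says that $(m'x)y=x(y\,\sigma_{-1}(m'))$. Applying $\Theta_{ym,x}$ gives the first formula. As a special case, $W(\sigma_1m)\psi=\psi W(m)$.

Let $n\in N_c$, and put $v_1=W(\sigma_1m)\sigma_1(n)$ and $v_0=W(m)n$. Then $v_1\psi=\psi v_0$. For a function $f$ as in 2.6 we obtain
$$(\sigma[f]v_1)\psi=\psi(\sigma[f]v_0)=(\sigma[e^sf]v_0)\psi.$$
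Cancel $\psi$ and take traces, choosing $f(0)=1$. This gives $\operatorname{tr}v_1=\operatorname{tr}v_0$.

The entire function $z\mapsto\operatorname{tr}(W(\sigma_zm)\sigma_z(n))$ therefore has period $1$. It is bounded on vertical strips, so it is constant. Since $N_c$ is ultraweakly dense, the second formula follows. Thus $W$ commutes with $\sigma[f]$ on $M_c$, and 2.6 gives the last claim. ∎

6.5 **Stability lemma for Hölder's inequality.** Let $\psi$ be a state and $0\le\epsilon\le1$. Suppose that $v,v'\in L_1(N)$ have norm at most $1+\epsilon$ and that $vv'=\psi^2$. Then $\|v^*-v'\|\le4\sqrt\epsilon$.

6.6 *Proof.* The row $(v,\psi)$ and the column $(v',-\psi)^{\mathsf T}$ have product zero. Let $e$ be the right support of the row, and write
$$2e-1=\begin{pmatrix}g&c\\c^*&g'\end{pmatrix}.$$
This is a selfadjoint unitary, so $g^2+cc^*=1$. It fixes the row and changes the sign of the column. Therefore
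$$v-vg=\psi c^*,\qquad vc=\psi(1-g'),\qquad v'+gv'=c\psi,\qquad c^*v'=(1+g')\psi.$$
It follows that $\operatorname{tr}(vc)+\operatorname{tr}(c^*v')=2$. Each summand has modulus at most $1+\epsilon$, hence at least $1-\epsilon$. Two applications of the Cauchy–Schwarz inequality give
$$\|vg\|^2\le\|v\|\operatorname{tr}(|v|g^2)=\|v\|^2-\|v\|\operatorname{tr}(|v|cc^*)\le\|v\|^2-|\operatorname{tr}(vc)|^2\le4\epsilon.$$
The same argument for $v'^*$ gives $\|gv'\|^2\le4\epsilon$. Finally, $v^*-v'=gv^*+gv'$. ∎

6.7 **Small spectrum lemma.** If $H\in M$ is selfadjoint and has Arveson spectrum in $[-\delta,\delta]$, where $0<\delta\le1/4$, then
$$\|W(H)^*-W(H)\|\le13\,\delta^{1/4}\|H\|.$$

6.8 *Proof.* Assume that $\|H\|\le1$, and put $U=e^{itH}$ with $0<t\le1$. By 2.6, $H'=\sigma_{-1}(H)$ satisfies $\|H'-H\|\le2\delta$. Hence $U'=e^{-itH'}$ satisfies $\|U'-U^*\|\le e^{2\delta}-1\le4\delta$.

Applying (4) to partial sums of the exponential series gives $W(U)W(U')=\psi^2$. The stability lemma with $\epsilon=4\delta$ yields
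$$\|W(U)^*-W(U^*)\|\le8\sqrt\delta+4\delta\le12\sqrt\delta.$$
Since $\|U-1-itH\|\le t^2/2$, we get $\|W(H)^*-W(H)\|\le12\sqrt\delta/t+t$. Take $t=\delta^{1/4}$. ∎

6.9 **Reality lemma.** For every $m\in M_c$ we have $W(\sigma_am)=W(\sigma_{a-1}(m^*))^*$.

6.10 *Proof.* Put $W^\sharp(m)=W(m^*)^*$. This linear map also commutes with the modular groups. We must prove that $W(\sigma_am)=W^\sharp(\sigma_{1-a}m)$, and we may assume that $m$ is selfadjoint. Fix $n\in N_c$, and choose $R$ such that the spectra of $m$ and $n$ lie in $[-R,R]$.

Choose an even smooth real function $f$ supported in $[-1,1]$ with $\sum_{l\in\mathbf Z}f(s-l)^2=1$. For $0<\delta\le1/4$ put
$$f_l(s)=f(s/\delta-l),\qquad m_l=\sigma[f_l]m,\qquad n_l=\sigma[f_l]n.$$
Then $m_l^*=m_{-l}$. Both $m_l$ and $n_l$ vanish unless $|\delta l|\le R+1$.

We use matrices indexed by the integers $j$ with $|\delta j|\le R+2$. Let $h$ be the scalar diagonal matrix of trace $1$ whose entries $h_j$ are proportional to $e^{-\delta j}$. By 5.7, the matrices
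$$\mathbf x=x\otimes h^a,\qquad\mathbf y=y\otimes h^{1-a}$$
have norm $1$. Their products are the faithful states $\varphi\otimes h$ and $\psi\otimes h$. Hence 6.3 and 6.7 apply to the map $\mathbf W(A)=\mathbf yA\mathbf x$, whose entries are $h_j^{1-a}h_k^aW(A_{jk})$.

Consider the Toeplitz matrices $H=(m_{j-k})$ and $K=(n_{j-k})$. The matrix $H$ is selfadjoint. The modular group of $\varphi\otimes h$ acts on the entry $(j,k)$ by $e^{-i\delta(j-k)t}\sigma_{it}$. Therefore $H$ has Arveson spectrum in $[-\delta,\delta]$.

By Poisson summation, the symbol of $H$ is
$$\sum_le^{il\theta}m_l=2\pi\sum_{r\in\mathbf Z}\check f(\theta+2\pi r)\,\sigma_{i(\theta+2\pi r)/\delta}(m).$$
Thus $\|H\|$ is bounded independently of $\delta$, and the same is true of $\|K\|$. By 6.7, $\|\mathbf W(H)-\mathbf W(H)^*\|\to0$ as $\delta\to0$.

Let $E$ be the diagonal projection onto the indices with $|\delta j|\le1$. The number $\kappa=\sum_{|\delta j|\le1}h_j$ is bounded below independently of $\delta$. For each such $j$, all indices $k$ with $m_{j-k}\ne0$ occur in our matrices. Since $h_k=h_je^{\delta(j-k)}$, we find
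$$\operatorname{tr}(\mathbf W(H)KE)=\kappa\sum_le^{a\delta l}\operatorname{tr}(W(m_l)n_{-l}),$$
$$\operatorname{tr}(\mathbf W(H)^*KE)=\kappa\sum_le^{(1-a)\delta l}\operatorname{tr}(W^\sharp(m_l)n_{-l}).$$
The difference of the two sums therefore tends to zero.

By covariance, $\operatorname{tr}(W(m_l)n_{-l})=\operatorname{tr}(W(\sigma[f_l^2]m)\,n)$, and likewise for $W^\sharp$. For real $b$ we have
$$\sum_le^{b\delta l}f_l(s)^2=e^{bs}\gamma(s/\delta),\qquad\text{where}\quad\gamma(u)=\sum_le^{-b\delta(u-l)}f(u-l)^2.$$
The function $\gamma$ has period $1$ and tends to $1$ in $C^2$ as $\delta\to0$. Its Fourier coefficients $\hat\gamma(r)$ therefore tend in $\ell^1$ to those of the constant function $1$. Consequently,
$$\sum_le^{b\delta l}\sigma[f_l^2]m=\sum_r\hat\gamma(r)\,\sigma_{b+2\pi ir/\delta}(m)\longrightarrow\sigma_b(m)$$
in norm. Taking $b=a$ and $b=1-a$, we obtain $\operatorname{tr}(W(\sigma_am)n)=\operatorname{tr}(W^\sharp(\sigma_{1-a}m)n)$. Since $n\in N_c$ was arbitrary, the lemma follows. ∎

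6.11 *Proof of the rigidity theorem.* We first construct a homomorphism $\beta\colon M\to N$. Define
$$\Lambda(m)=\psi^aW(m)\psi^{1-a}\quad(m\in M),\qquad\rho(m)=W(\sigma_{a-1}m)\quad(m\in M_c).$$
The map $\Lambda\colon M\to L_2(N)$ is norm continuous. For $m,m'\in M_c$, Lemmas 6.3 and 6.9 give
$$\Lambda(m^*m')=W(\sigma_a(m^*m'))\psi=W(\sigma_a(m^*))\,W(\sigma_{a-1}m')=\rho(m)^*\rho(m'). \tag{5}$$

The element $\|m\|^2-m^*m$ is a norm limit of squares of real polynomials in $m^*m$. By (5), its image under $\Lambda$ is positive. This means that $\rho(m)^*\rho(m)\le\|m\|^2\psi^2$. By the Douglas lemma, $\rho(m)=\beta(m)\psi$ for a unique $\beta(m)\in N$, and $\|\beta(m)\|\le\|m\|$.

We have $\beta(1)=1$, so (5) gives $\Lambda(m)=\psi\beta(m)\psi$. Using (5) again, we get $\beta(m^*m')=\beta(m)^*\beta(m')$. Thus $\beta$ is a unital $*$-homomorphism on $M_c$, and
$$W(m)=\psi^{1-a}\beta(m)\psi^a. \tag{6}$$

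The map $n\mapsto\psi^{1-a}n\psi^a$ is a homeomorphism from the ultraweakly compact unit ball of $N$ onto its image with the weak topology. By Kaplansky's density theorem and the continuity of $W$, the map $\beta$ extends to a normal $*$-homomorphism on $M$ satisfying (6). It is injective because $M$ is a factor. By (4) and (6), it intertwines the modular groups.

6.12 Next we show that $\beta$ is surjective. The subalgebra $\beta(M)$ is invariant under the modular group of $\psi$. By Takesaki's theorem [15, Theorem IX.4.2], it is the range of a conditional expectation that preserves $\psi$. If $n$ is in the kernel of this expectation, then for all $m\in M_c$,
$$\langle mxn,y\rangle=\operatorname{tr}(\psi^{1-a}\beta(m)\psi^an)=\operatorname{tr}(\psi\,\beta(\sigma_{-a}m)\,n)=0.$$
Hence $(xn)y=0$. By 5.3(ii), $\psi n\psi=(yxn)(yx)=0$, so $n=0$. Thus $\beta$ is an isomorphism. Put $\alpha=\beta^{-1}$ and use it to identify $N$ with $M$.

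6.13 Given $\xi=\sum m_ixn_i$, consider $J\xi=\sum m_i\psi^an_i\in L_a(M)$. By (6),
$$\langle m\xi n,y\rangle=\operatorname{tr}(J\xi\cdot n\psi^{1-a}m).$$
The elements $n\psi^{1-a}m$, where $m$ and $n$ are contractions, are dense in the unit ball of $L_{1-a}(M)$. This follows from 2.4 if $a<1$ and is obvious if $a=1$. Therefore (1) gives $\|\xi\|=\|J\xi\|$.

Thus $J$ is a well-defined isometric bimodule map from the subbimodule $X_1$ generated by $x$ to $L_a(M)$. It is surjective by 4.3. In particular, $X_1$ is complete, hence closed in $X$. A functional in $X^*$ that vanishes on $X_1$ has norm zero by (1), so $X_1=X$.

We now have $X\cong L_a(M)$ and $X^*\cong L_{1-a}(M)$, with the trace pairing. The original bimodule $Y$ is a nonzero subbimodule of $X^*$. By 4.3 it equals $X^*$. ∎

## 7 The classification theorems.

7.1 **Uniqueness lemma.** Let $a,b\ge0$. The bimodules $L_a(M)_\alpha$ and $L_b(M)_{\alpha'}$ are algebraically isomorphic if and only if $a=b$ and $\alpha'\alpha^{-1}$ is inner.

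7.2 *Proof.* By 2.3, an isomorphism and its inverse are bounded. They respect the direct sum of $k$ copies of a vector $v$, whose norm in $L_a(M)$ is $k^a\|v\|$. Letting $k\to\infty$ gives $a=b$.

By 2.3 again, the isomorphism is right multiplication by an invertible $c\in M$, and $\alpha(n)c=c\,\alpha'(n)$ for all $n$. The unitary in the polar decomposition of $c$ satisfies the same relation. Conversely, right multiplication by such a unitary is an isomorphism. ∎

7.3 *Proof of Theorem 1.4.* Denote the given isomorphisms by $\mu\colon X\otimes_NY\to L_1(M)$ and $\nu\colon Y\otimes_MX\to L_1(N)$. Put $\langle x,y\rangle=\operatorname{tr}\nu(y\otimes x)$. Then $\langle mxn,y\rangle=\langle x,nym\rangle$, and $n\mapsto\langle xn,y\rangle$ is normal.

Through $\mu$, this form defines a nonzero linear functional on $L_1(M)$ that vanishes on commutators. By the trace theorem, $\langle x,y\rangle=\kappa\operatorname{tr}\mu(x\otimes y)$ for some $\kappa\ne0$. Hence $m\mapsto\langle mx,y\rangle$ is also normal, and the null spaces of the form are $X_0$ and $Y_0$.

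Thus $X/X_0$ and $Y/Y_0$ form a dual pair. The injective map $\kappa\mu$ factors through the surjection $X\otimes_NY\to(X/X_0)\otimes_N(Y/Y_0)$, so this is a Hölder pair. Theorem 6.1 identifies the two quotients, and Lemma 7.1 gives uniqueness.

Suppose now that $X$ is flat. Choose $y\in Y$ whose class is $\varphi^{1-a}$ for a faithful state $\varphi$. The map $n\mapsto ny$ is injective. By flatness, so is the map $x\mapsto x\otimes y$. Hence $X_0=0$. In the same way, flatness of $Y$ gives $Y_0=0$. ∎

7.4 *Proof of Corollary 1.6.* Automorphisms of $M$ extend to the spaces $L_b(M)$, so 2.3 gives
$$L_a(M)_\alpha\otimes_ML_b(M)_{\alpha'}\cong L_{a+b}(M)_{\alpha\alpha'}.$$
For $0<s<1$, Theorem 1.4 applies to $I_s$ and $I_{1-s}$. Taking tensor powers, we obtain $I_s\cong L_{a(s)}(M)_{\chi(s)}$ for every $s>0$.

By 7.1, the number $a(s)\ge0$ and the class $\chi(s)\in\operatorname{Out}(M)$ are unique. Therefore $a(s+t)=a(s)+a(t)$ and $\chi(s+t)=\chi(s)\chi(t)$, while $a(1)=1$ and $\chi(1)=1$. A nonnegative additive function is linear, so $a(s)=s$. The map $\chi$ descends to $\mathbf R/\mathbf Z$.

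Conversely, the displayed formula shows that every homomorphism $\chi$ gives such a family. These modules are flat because they are directed unions of cyclic projective modules [12, 7.11]. ∎

7.5 **Remark.** The hypothesis $I_1\cong L_1(M)$ follows from nondegeneracy of the disk. Suppose that $I_1\ne0$ carries a linear functional $\theta$ with $\theta(m\xi)=\theta(\xi m)$, and that $m\mapsto\theta(m\xi)$ is normal and nonzero for every $\xi\ne0$. Then $I_1$ embeds in $L_1(M)$ as a bimodule, and the embedding is surjective by 4.3.

7.6 *Proof of Theorem 1.7.* The first condition says that $(X,X^*)$ is a dual pair. If $xy=0$, then $y$ annihilates the closure $Xe$ of $Mx$. Hence $xe=x$ and $ey=0$. By 5.3 the pair is a Hölder pair, and Theorem 6.1 applies.

Denote the norms from 5.5 by $|\cdot|$ and the given norms by $\|\cdot\|$. By (1), $|x|\,|y|\le\|x\|\,\|y\|$, with equality whenever $y$ norms $x$. Let $x,x'$ be unit vectors for the given norm, with norming functionals $y,y'$ of norm $1$. Then
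$$1=|x|\,|y|\,|x'|\,|y'|=(|x|\,|y'|)\,(|x'|\,|y|).$$
Both factors on the right are at most $1$, so both equal $1$. Therefore $|x|=|x'|$. The two norms on $X$ are thus proportional, and after rescaling the isomorphism is isometric. The value $a=0$ is excluded because $M$ has bounded functionals that are not normal. ∎

## 8 Future directions.

8.1 We have treated only type III$_1$. We expect the algebraic classification to persist for type III$_\lambda$ with $0<\lambda<1$. For type III$_0$ we expect further bimodules governed by the flow of weights. Neither statement is proved here. Our use of the Hahn–Banach theorem also leaves open the classification of the tensor factors of $L_c(M)$ for $c>1$.

8.2 Corollary 1.6 classifies the bimodules $I_s$ up to isomorphism, but does not address associativity of the gluing maps. That question concerns lifting $\chi$ from outer automorphisms to a cocycle action. The infinitesimal counterpart of our theorem would be a classification of the bimodule self-extensions of $L_a(M)$ considered in [2].
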